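\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The toral rank conjecture and wedges of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toral rank conjecture predicts that the Betti numbers of a finite complex
with an almost free action of a torus of rank $r$ sum to at least $2^{r}$.
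We show that it is equivalent to its special case for free actions on spaces
which are rationally wedges of spheres, even if a subexponential error is
allowed in that case. It is also equivalent to a statement about finite free
complexes over a polynomial ring which carry a multiplication with a left unit,
with no associativity or commutativity assumed. Both facts follow from a
realisation theorem, which turns the tensor powers of such a complex into free
torus actions at a polynomial cost in rank. The conjecture itself is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

Let $T^{r}$ be the torus of rank $r$, and let $X$ be a finite $T^{r}$-$CW$-complex
all of whose isotropy groups are finite. Halperin's \emph{toral rank
conjecture}~\cite{H} asserts that
\[\dim H^{*}(X;\Q)\geq 2^{r}.\]
Carlsson~\cite{C} asked for the same bound on mod~$p$ cohomology when $(\Z/p)^{r}$
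acts freely. Halperin's conjecture holds if $r\leq 3$ or if $X$ is cohomologically
K\"ahler~\cite{AP}, and for the coordinate actions on moment-angle
complexes~\cite{CL,U}. Walker's total rank theorem~\cite{W} gives it under
formality hypotheses on the orbit space, and these have been weakened by Amann and
Zoller~\cite{AZ}. The general lower bounds in~\cite{AP,A} are linear in $r$.

Equivariant cohomology attaches to $X$ a finite free complex over the polynomial
ring $H^{*}(BT^{r};\Q)$. Its rank is $\dim H^{*}(X;\Q)$ and its cohomology is finite
dimensional. For a long time it was hoped that every such complex has rank at
least $2^{r}$. Iyengar and Walker~\cite{IW} showed that this fails for $r\geq 8$.
R\"uping and Stephan~\cite{RS} then used cup products to show that the examples
which Iyengar and Walker gave for $(\Z/p)^{r}$ do not come from spaces. So a proof of
the conjecture has to use some multiplicative structure. This raises two questions.
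How much of that structure matters? And which complexes do come from torus actions?

Toric topology offers a natural test case. The Davis--Januszkiewicz spaces and their
relatives are the bases of principal torus bundles whose total spaces are often
wedges of spheres. Grbi\'c and Theriault~\cite{GT1} describe the bundle projection,
for a family of simplicial complexes, by higher and iterated Whitehead products.
A wedge of spheres has no cup products and no Massey products, so actions of this
kind look very special. We show that they contain the whole conjecture, and we
answer both questions above up to factors which are polynomial in $r$.

Write $S_{r}=\Q[t_{1},\ldots,t_{r}]$, with each $t_{i}$ of degree $2$, and let
$\m=(t_{1},\ldots,t_{r})$. A \emph{finite complex} over $S_{r}$ is a finitely generated
semifree differential graded module $E$. It is \emph{minimal} if $dE\subseteq\m E$.
Its \emph{rank} is $\dim H^{*}(E/\m E)$, which is the number of generators when $E$ is
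minimal.

\begin{definition}\label{def:unital}
A \emph{unital complex} over $S_{r}$ is a nonzero minimal finite complex $E$ with
$\dim_{\Q}H^{*}(E)<\infty$, together with a cycle $1\in E^{0}$ and a chain map
$\mu\colon E\otimes_{S_{r}}E\lra E$ such that $\mu(1\otimes x)=x$ for all $x\in E$.
It is \emph{connected} if $E/\m E$ is zero in negative degrees and is spanned by $1$
in degree zero.
\end{definition}

Nothing else is asked of $\mu$. In particular, for a given pair $(E,1)$ the existence of
$\mu$ amounts to the solvability of a finite system of linear equations. Our main
result is that this condition alone produces torus actions.

\begin{theorem}\label{thm:realise}
Let $E$ be a connected unital complex of rank $\beta$ over $S_{m}$. For all $n\geq 1$ and
$q\geq 4$ there is a simply connected finite free $T^{mn}$-$CW$-complex $X$ which has
the rational homotopy type of a wedge of spheres of dimensions at least $2q-1$, and
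which satisfies
\[\dim H^{*}(X;\Q)\leq\binom{n+q-1}{q-1}\beta^{\,n+q-1}.\]
\end{theorem}

The $n$-fold external tensor power of $E$ has rank $\beta^{n}$, so for fixed $q$ the
loss is polynomial in $n$. To draw the consequences, define three minima:
\begin{itemize}
\item $u(r)$ is the least rank of a connected unital complex over $S_{r}$;
\item $f(r)$ is the least value of $\dim H^{*}(X;\Q)$ for a nonempty finite
$T^{r}$-$CW$-complex $X$ with finite isotropy groups;
\item $w(r)$ is the least such value when the action is free and $X$ is simply
connected and rationally a wedge of spheres.
\end{itemize}

\begin{theorem}\label{thm:growth}
There is a constant $c\in[1,2]$ such that
\[c^{r}\leq u(r)\leq f(r)\leq w(r)\quad\text{for all $r\geq1$},\qquad\text{and}\qquad
\lim_{r\to\infty}w(r)^{1/r}=c.\]
\end{theorem}

\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
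\item[(a)] The toral rank conjecture holds for every $r$.
\item[(b)] It holds for free actions on simply connected finite complexes which are
rationally wedges of spheres.
\item[(c)] For each $\varepsilon\in(0,1)$ there are infinitely many $r$ such that all the
$T^{r}$-spaces in \textup{(b)} satisfy $\dim H^{*}(X;\Q)\geq(2-\varepsilon)^{r}$.
\item[(d)] For every $r$, each connected unital complex over $S_{r}$ has rank at least $2^{r}$.
\end{enumerate}
\end{corollary}

Thus commutativity, associativity and all higher homotopies can be discarded. One
connected unital complex of rank less than $2^{m}$, for one value of $m$, would give
free actions on wedges of spheres which violate the conjecture by an exponential
factor. In the other direction, it is enough to prove the conjecture for formal
spaces, or for spaces with trivial cup products. We stress that we neither prove nor
disprove it: we do not determine $c$, and we do not show that $c>1$.

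Theorem~\ref{thm:realise} is deduced from an algebraic statement in which
connectedness is not needed.

\begin{theorem}\label{thm:cdga}
Let $E$ be a unital complex of rank $\beta$ over $S_{m}$, and let $n\geq1$ and $q\geq4$.
There is a commutative differential graded $S_{mn}$-algebra $A$ which is homotopy
equivalent as a module to a finite complex, has nonzero finite dimensional
cohomology, and has rank at most $\binom{n+q-1}{q-1}\beta^{\,n+q-1}$.
\end{theorem}

The idea behind this comes from Burklund's work on Moore spectra~\cite{B}. He showed
that if the cofibre of a map $v$ to the unit object has a unital multiplication, then the
cofibres of the tensor powers of $v$ have $E_{k}$-algebra structures. Applied to the
$n^{th}$ external power of $E$, those cofibres have rank about $\beta^{qn}$, which is
too large for our purpose. We use a much smaller Adams filtration in their place, and we give
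a direct construction of a commutative structure on its truncations.

The part of Corollary~\ref{cor:equiv} that does not mention complexes has an
elementary proof by polyhedral products. That proof also covers Carlsson's question,
so we give it first.

\begin{theorem}\label{thm:susp}
Let $G$ be a compact Lie group and let $k$ be a field. Let $X$ be a connected finite free
$G$-complex with $\dim H^{*}(X;k)=\beta$. For each $n\geq1$ there is a finite free
$G^{n}$-complex $X_{n}$ which is homotopy equivalent to a suspension and satisfies
\[\dim H^{*}(X_{n};k)\leq(1+n(\beta-1))\beta^{n}.\]
Consequently, for each prime $p$, Carlsson's bound holds for all free actions of all the
groups $(\Z/p)^{r}$ if and only if it holds for free actions on suspensions.
\end{theorem}

\section{The objects of study}

In this section we check that a torus action has a unital complex, and we fix the
notation for later use. Differentials have degree $+1$. Tensor products, and the free
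graded commutative algebra functor $\Sym$, are taken over the polynomial ring in use.
The symbol $\boxtimes$ is the tensor product over $\Q$ of a module over $S_{a}$ with a
module over $S_{b}$, regarded as a module over $S_{a+b}$. We write $sX$ for the shift
of $X$, with $|sx|=|x|-1$.

Every module below is semifree, or is built from summands of semifree modules by sums,
cones and increasing unions. Hence a map out of it which is zero in the derived category is
null-homotopic. Every finite complex is homotopy equivalent to a minimal one.

\begin{lemma}\label{lem:HB}
Let $X$ be a connected finite $T^{r}$-$CW$-complex with finite isotropy groups. Then there
is a connected unital complex over $S_{r}$ of rank $\dim H^{*}(X;\Q)$.
\end{lemma}

\begin{proof}
Let $S_{r}\lra A$ be a relative Sullivan model for the Borel fibration over $BT^{r}$, with
$A^{0}=\Q$. Since $BT^{r}$ is simply connected, $A/\m A$ is a model for $X$
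\cite[Section 15]{FHT}. As a differential graded module, $A$ is the direct sum of a
contractible module and a minimal one, $E$, with $E/\m E\cong H^{*}(X;\Q)$. This is the
minimal Hirsch--Brown model~\cite{AP}. Its cohomology is $H^{*}(X/T^{r};\Q)$, which is finite
dimensional.

Let $i\colon E\lra A$ and $p\colon A\lra E$ be the inclusion and the projection. As
$E^{0}=A^{0}=\Q$, the unit of $A$ lies in $E$. Define $\mu(x\otimes y)=p(i(x)i(y))$. Then
$\mu(1\otimes y)=pi(y)=y$.
\end{proof}

Let $E$ be any unital complex of rank $\beta$ over $S_{m}$. The element $1$ does not lie in
$\m E$, for otherwise $\mu(1\otimes x)=x$ would give $E=\m E$. So $1$ is part of a basis, and we
may write $E$ as the cone of a chain map $v\colon I\lra S_{m}$:
\begin{equation}\label{eq:cone}
E=S_{m}\oplus sI,\qquad d(sx)=v(x)-s\,dx.
\end{equation}
Here $I$ is a minimal finite complex of rank $\beta-1$ and $v(I)\subseteq\m$. If $E$ is
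connected then $I$ lies in degrees at least $2$. The formula
$\eta(x\otimes e)=\mu(sx\otimes e)$ defines a homotopy with
\begin{equation}\label{eq:eta}
d\eta+\eta d=v\otimes 1\colon I\otimes E\lra E.
\end{equation}
Finally, the external power $E_{n}=E^{\boxtimes n}$ is a unital complex of rank $\beta^{n}$ over
$S_{mn}$, with multiplication $\mu^{\boxtimes n}$.

\section{Polyhedral products and suspensions}

Let $K$ be the simplicial complex consisting of $n$ disjoint vertices. For a pair $(Z,X)$, the
polyhedral product $(Z,X)^{K}$ is the subspace of $Z^{n}$ in which at most one coordinate lies
outside $X$. We use the fact that if $X$ is a connected $CW$-complex with cone $CX$, then
$(CX,X)^{K}$ is homotopy equivalent to a wedge of suspensions. For loop spaces this is due to
Porter~\cite{P}. In general it is a case of the decomposition for shifted complexes
in~\cite{GT2,IK}.

\begin{proof}[Proof of Theorem~\ref{thm:susp}]
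Let $Z=X\ast X$ be the join, with the diagonal action of $G$, and include $X$ as its first end.
Put $X_{n}=(Z,X)^{K}$. The action of $G$ on $Z$ is free, so $G^{n}$ acts freely on $X_{n}$. Up to
equivariant homotopy equivalence, $X_{n}$ is a finite $G^{n}$-complex.

Since $Z\simeq\Sigma X\wedge X$, we have
$\dim H^{*}(Z,X;k)\leq(\beta-1)^{2}+(\beta-1)=\beta(\beta-1)$. The quotient $X_{n}/X^{n}$ is a
wedge of $n$ copies of $(Z/X)\wedge(X^{n-1})_{+}$. This gives the stated bound.

Now forget the action. The inclusion $X\lra Z$ is null-homotopic, so we may replace the pair
$(Z,X)$ by $(Z\vee CX,X)$, with $Z$ attached at the cone point. Then $X_{n}$ is obtained from
$(CX,X)^{K}$ by attaching $n$ copies of $Z\times X^{n-1}$, each along $\ast\times X^{n-1}$. Each
attaching map can be deformed into $X^{n}$. The inclusion $X^{n}\lra(CX,X)^{K}$ is null-homotopic,
because the coordinates can be moved to a base point of $X$ through the cone one at a time. Therefore
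\[X_{n}\simeq(CX,X)^{K}\vee\bigvee_{j=1}^{n}Z\wedge(X^{n-1})_{+},\]
which is a suspension.

For the last assertion, suppose that $(\Z/p)^{r}$ acts freely on a finite complex whose mod~$p$
Betti numbers sum to less than $2^{r}$. If a component has stabiliser of rank $m$, then its orbit
consists of $p^{r-m}\geq2^{r-m}$ components. So this component is a connected free
$(\Z/p)^{m}$-complex with $\beta<2^{m}$. For large $n$ the suspension $X_{n}$ violates the bound for
$(\Z/p)^{mn}$.
\end{proof}

A unital complex is not known to come from a space, so this argument says nothing about
Corollary~\ref{cor:equiv}(d). The next two sections construct an algebraic substitute for $X_{n}$.

\section{Adams filtrations}

Fix a unital complex $E$ of rank $\beta$ over $S_{m}$, written as in~\eqref{eq:cone}, and fix
$n\geq1$. From now on $S=S_{mn}$, and we work in the derived category of $S$. The following notions
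are standard; see~\cite{M,Ch}.

\begin{definition}
A module $X$ is \emph{injective} if the map $X\lra E_{n}\otimes X$, $x\mapsto1\otimes x$, has a
left inverse. A map $\gamma$ is a \emph{ghost} if $E_{n}\otimes\gamma=0$. An \emph{Adams tower} is a
sequence $X_{0}\longleftarrow X_{1}\longleftarrow\cdots$ of ghosts whose cones are injective.
\end{definition}

The multiplication shows that $E_{n}$ is injective. Shifts and sums of injectives are injective, and
so is the tensor product of an injective with any module. A ghost with injective target is zero. Its
composite with $X\lra E_{n}\otimes X$ factors through $E_{n}\otimes\gamma=0$, and $X\lra E_{n}\otimes X$
is split injective. The tensor product of an Adams tower with any module is an Adams tower.

We construct two Adams towers which start at $S$. The first is small and the second is
multiplicative.

\begin{lemma}\label{lem:small}
There is a module $F\simeq S$ with a filtration $F=F_{0}\supseteq F_{1}\supseteq\cdots$ which is an
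Adams tower. Each $F/F_{q}$ is a finite complex with finite dimensional cohomology, and
\[\rk F/F_{q}\leq\binom{n+q-1}{q-1}\beta^{\,n+q-1}.\]
If $E$ is connected then $F_{q}$ lies in degrees at least $2q$.
\end{lemma}

\begin{proof}
Over $S_{m}$, let $v_{1}=v\otimes1\colon I^{\otimes a}\lra I^{\otimes(a-1)}$ and form the telescope
\[\Phi=\bigoplus_{a\geq0}I^{\otimes a}\oplus\bigoplus_{a\geq1}sI^{\otimes a},\qquad
d(sx)=v_{1}(x)-x-s\,dx.\]
The inclusion of $S_{m}=I^{\otimes0}$ is a homotopy equivalence, since the quotient has an increasing
filtration by cones of identity maps. Give $I^{\otimes a}$ and $sI^{\otimes(a+1)}$ \emph{weight} $a$.
The differential does not lower weight, and the associated graded module in weight $a$ is
$E\otimes I^{\otimes a}$.

Let $F=\Phi^{\boxtimes n}$, and let $F_{a}$ be the part of total weight at least $a$. Then
\[F_{a}/F_{a+1}\cong\bigoplus_{a_{1}+\cdots+a_{n}=a}
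E_{n}\otimes(I^{\otimes a_{1}}\boxtimes\cdots\boxtimes I^{\otimes a_{n}}).\]
This is injective and has finite dimensional cohomology. Each summand has rank
$\beta^{n}(\beta-1)^{a}$, and there are $\binom{n+q-1}{q-1}$ summands with $a<q$. This gives the bound
on the rank. If $E$ is connected then an element of weight $a$ has degree at least $2a$.

It remains to show that $F_{a+1}\lra F_{a}$ is a ghost. Apply the homotopy $\eta$ of~\eqref{eq:eta} to
the first tensor factor of $I^{\otimes a}$ and to $E$. For $y\in I^{\otimes a}\otimes E$ with $a\geq1$, put
$s'y=sy-\eta(y)$. This change of basis in $\Phi\otimes E$ preserves weight, and $d(s'y)=-y-s'dy$.
Therefore $\Phi\otimes E\cong E\oplus C$, where $E$ has weight zero and $C$ has a contracting homotopy
$y\mapsto-s'y$ which lowers weight by one. Taking external powers gives
\[F\otimes E_{n}\cong E_{n}\oplus C_{n},\]
where $C_{n}$ is a sum of products each having a factor $C$. So $C_{n}$ also has a contracting homotopy
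which lowers weight by one. As $F_{a+1}\otimes E_{n}\subseteq C_{n}$, its inclusion into
$F_{a}\otimes E_{n}$ is null-homotopic.
\end{proof}

For the second tower, let $I_{j}$ be the $S$-module obtained from $I$ by extending scalars from the
$j^{th}$ factor of $S=S_{m}^{\otimes n}$. Put $P=I_{1}\oplus\cdots\oplus I_{n}$, and write
$v\colon P\lra S$ for the sum of the $n$ copies of $v$. Define a commutative differential graded algebra
\[\cT=\Sym(P\oplus sP),\qquad d(sx)=v(x)-x-s\,dx,\]
and let $J$ be the differential ideal generated by $P$. There is a map of algebras
\[\epsilon\colon\cT\lra S,\qquad\epsilon(x)=v(x),\quad\epsilon(sx)=0,\]
and $\epsilon(J)\subseteq\m$. In the generators $x-v(x)$ and $sx$, the algebra $\cT$ is free on a
contractible module. Since we are in characteristic zero, $\epsilon$ is a homotopy equivalence.

\begin{lemma}\label{lem:mult}
The filtration $\cT=J^{0}\supseteq J^{1}\supseteq J^{2}\supseteq\cdots$ is an Adams tower.
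\end{lemma}

\begin{proof}
Let $R=\cT/J=\Sym(sP)$. Then $R=R_{0}^{\boxtimes n}$, where $R_{0}=\Sym(sI)$ is formed over $S_{m}$
and has differential $d(sx)=v(x)-s\,dx$. The complex $E$ is the subcomplex $S_{m}\oplus sI$ of $R_{0}$.
Multiplication $E\otimes R_{0}\lra R_{0}$ therefore shows that $R$ is injective. Hence so is
$J^{a}/J^{a+1}\cong R\otimes\Sym^{a}P$.

Next we show that $E_{n}$ is a retract of $R\otimes E_{n}$. Give the tensor algebra on $sI$ the
differential which is the derivation with $d(sx)=v(x)-s\,dx$. The formula
\[(z_{1}\otimes\cdots\otimes z_{a})\cdot e=
\mu(z_{1}\otimes\mu(z_{2}\otimes\cdots\mu(z_{a}\otimes e)\cdots))\]
makes $E$ a differential graded module over it. Symmetrisation, that is, averaging over permutations, is a
chain map from $R_{0}$ to this tensor algebra. The part of the differential which replaces one factor by a
scalar commutes with averaging. We obtain a chain map $R_{0}\otimes E\lra E$ with $1\otimes e\mapsto e$.
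Its external power is the required retraction.

It now suffices to show that $R\otimes J^{a+1}\lra R\otimes J^{a}$ is null-homotopic. In $R\otimes\cT$ put
$\sigma x=sx\otimes1-1\otimes sx$. Then $d(\sigma x)=x-\sigma\,dx$ and
\[R\otimes\cT=R\otimes\Sym(P\oplus\sigma P).\]
Here $R\otimes J^{a}$ is spanned by the monomials with at least $a$ factors from $P$. Let $h$ be the
$R$-linear derivation with $h(x)=\sigma x$ and $h(\sigma x)=0$. Then $dh+hd$ multiplies a monomial by its
length in $P\oplus\sigma P$. This length is positive on $R\otimes J^{a+1}$, and $h$ carries
$R\otimes J^{a+1}$ into $R\otimes J^{a}$. Dividing $h$ by the length gives the null-homotopy.
\end{proof}

Adams towers can be compared in the same way as injective resolutions. We need to know that the
cones of the comparison maps die at a fixed rate.

\begin{lemma}\label{lem:compare}
Let $X_{\bullet}$ and $Y_{\bullet}$ be Adams towers with $X_{0}=Y_{0}$.
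\begin{enumerate}
\item[(a)] There are maps $f_{a}\colon X_{a}\lra Y_{a}$ which commute with the towers and have $f_{0}=1$.
\item[(b)] Take any such maps, and any triangles
$X_{a}\xrightarrow{f_{a}}Y_{a}\xrightarrow{p_{a}}C_{a}\xrightarrow{\partial_{a}}sX_{a}$.
If maps $\tau_{a}\colon C_{a+1}\lra C_{a}$ complete the maps of the towers to maps of triangles, then
$\tau_{a}\tau_{a+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\iota$ for the maps in either tower. Given $f_{a}$, the composite of the ghost $f_{a}\iota$ with the
map from $Y_{a}$ to the cone of $Y_{a+1}\lra Y_{a}$ is zero, since that cone is injective. So $f_{a}\iota$
lifts to $Y_{a+1}$. This proves (a).

For (b), use (a) to choose maps $g_{a}\colon Y_{a}\lra X_{a}$. We claim that $h_{a}=g_{a}f_{a}-1$ factors
through an injective. This is clear for $a=0$. If it holds for $a$, then $\iota h_{a+1}=h_{a}\iota=0$,
because $\iota$ is a ghost. Hence $h_{a+1}$ factors through the fibre of $\iota$, which is injective. The same
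argument applies to $f_{a}g_{a}-1$. It follows that
\begin{equation}\label{eq:ghost}
\gamma=g_{a}f_{a}\gamma\quad\text{and}\quad\gamma'=f_{a}g_{a}\gamma'
\end{equation}
for all ghosts $\gamma$ into a shift of $X_{a}$ and $\gamma'$ into a shift of $Y_{a}$.

The map $\partial_{a}\tau_{a}=\iota\partial_{a+1}$ is a ghost. By~\eqref{eq:ghost} it equals
$g_{a}f_{a}\partial_{a}\tau_{a}$, which is zero. So each $\tau_{a}$ factors through $p_{a}$. Again
by~\eqref{eq:ghost},
\[\tau_{a}p_{a+1}=p_{a}\iota=p_{a}f_{a}g_{a}\iota=0.\]
As $\tau_{a+1}$ factors through $p_{a+1}$, we obtain $\tau_{a}\tau_{a+1}=0$.
\end{proof}

\section{A commutative model for $F/F_{q}$}

Fix $q\geq4$. Since $F\simeq S$ and $F/F_{q}$ is finite, $F_{q}$ is homotopy equivalent to a minimal finite
complex $V$. Apply Lemma~\ref{lem:compare}(a) to the towers of Lemmas~\ref{lem:small} and~\ref{lem:mult}, and
represent $f_{q}$ by a chain map
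\[\varphi\colon V\lra J^{q}.\]
Put $W=sV$. Let $\widetilde{B}$ be the cone of the $\cT$-linear extension of $\varphi$, so
\[\widetilde{B}=\cT\oplus(\cT\otimes W).\]
It is a free graded $\cT$-module on $1$ and a basis of $W$. It has subcomplexes
\[M=J^{q+2}\oplus(J^{2}\otimes W)\qquad\text{and}\qquad M'=J^{q+4}\oplus(J^{4}\otimes W).\]

\begin{lemma}\label{lem:null}
The inclusion $M'\lra M$ is null-homotopic as a map of $S$-modules.
\end{lemma}

\begin{proof}
We have $F_{q}\simeq V\simeq J^{0}\otimes V$. So there is an Adams tower
\[F_{0}\longleftarrow\cdots\longleftarrow F_{q-1}\longleftarrow J^{0}\otimes V
\longleftarrow J^{1}\otimes V\longleftarrow J^{2}\otimes V\longleftarrow\cdots.\]
Map it to the tower $J^{\bullet}$ by $f_{0},\ldots,f_{q-1}$, followed by the maps
\[f_{q+a}\colon J^{a}\otimes V\lra J^{q+a},\qquad b\otimes x\mapsto b\,\varphi(x).\]
The cone of $f_{q+a}$ is the subcomplex $J^{q+a}\oplus(J^{a}\otimes W)$ of $\widetilde{B}$, and the inclusions of
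these subcomplexes give maps of triangles. The inclusion $M'\lra M$ is $\tau_{q+2}\tau_{q+3}$, which vanishes by
Lemma~\ref{lem:compare}(b).
\end{proof}

We use the standard language of homotopy commutative algebras~\cite[Section 13.1]{LV}. A
\emph{$C_{\infty}$-structure} on a complex consists of multilinear operations $m_{a}$ of degree $2-a$, for
$a\geq2$, which vanish on signed shuffles and satisfy the Stasheff identities
\begin{equation}\label{eq:stasheff}
\partial m_{a}=o_{a},\qquad
o_{a}=\sum_{\substack{b+c=a+1\\ b,c\geq2}}\ \sum_{i=0}^{b-1}
\pm\,m_{b}(1^{\otimes i}\otimes m_{c}\otimes1^{\otimes(b-1-i)}).
\end{equation}
Here $\partial$ is the differential on multilinear maps. The structure is \emph{strictly unital} if $1$ is a
two-sided unit for $m_{2}$ and each $m_{a}$ with $a\geq3$ is \emph{normalised}, that is, vanishes when an
argument is $1$.

Suppose that $a\geq3$ and that $m_{2},\ldots,m_{a-1}$ satisfy all of these conditions. Then $o_{a}$ is a cycle,
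it vanishes on shuffles, and it is normalised. The first two facts hold because $o_{a}$ is a sum of Gerstenhaber
brackets of Harrison cochains. The third holds because the terms with a unit argument either vanish or cancel
in pairs.

\begin{proposition}\label{prop:Cinf}
There is a strictly unital $\cT$-linear $C_{\infty}$-structure on $\widetilde{B}$ such that
$m_{a}(W^{\otimes a})\subseteq M$ for every $a\geq2$.
\end{proposition}

\begin{proof}
Since $\widetilde{B}/\cT=\cT\otimes W$, the complex of normalised $\cT$-multilinear maps of arity $a$ on
$\widetilde{B}$ is $\Hom_{S}(W^{\otimes a},\widetilde{B})$. By Lemma~\ref{lem:null} there is an $S$-linear map
$H\colon M'\lra M$ such that $dH+Hd$ is the inclusion. So we have the following rule.
\begin{quote}
If $o\in\Hom_{S}(W^{\otimes a},\widetilde{B})$ is a cycle which takes values in $M'$ and vanishes on shuffles, then
$Ho$ takes values in $M$, vanishes on shuffles, and satisfies $\partial(Ho)=o$.
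\end{quote}

We begin with $a=2$. Let $m_{2}^{0}$ be the commutative $\cT$-bilinear product with unit $1$ and $W\cdot W=0$. The
cycle $\partial m_{2}^{0}$ is normalised and vanishes on shuffles. On $sx\otimes sy$ its value is
$\pm\varphi(x)\,sy\pm\varphi(y)\,sx$. This lies in $J^{q}\otimes W$, and so in $M'$, because $q\geq4$. Put
$m_{2}=m_{2}^{0}-H\partial m_{2}^{0}$. Then $m_{2}$ is a commutative chain map with unit $1$, and
$m_{2}(W\otimes W)\subseteq M$.

Now let $a\geq3$ and suppose that $m_{2},\ldots,m_{a-1}$ have been constructed. We claim that
$o_{a}(W^{\otimes a})\subseteq M'$. In each term of~\eqref{eq:stasheff} the inner operation $m_{c}$ takes its value in
$M=J^{q+2}\oplus(J^{2}\otimes W)$. The component in $J^{2}\otimes W$ contributes an element of $J^{2}M\subseteq M'$. The
component in $J^{q+2}$ is a multiple of $1$. It contributes zero if $b\geq3$, and an element of
$J^{q+2}\otimes W\subseteq M'$ if $b=2$. This proves the claim, and we put $m_{a}=Ho_{a}$.
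\end{proof}

Extend scalars along $\epsilon\colon\cT\lra S$ to obtain
\[B=S\otimes_{\cT}\widetilde{B}=S\oplus W.\]
This is the cone of $\epsilon\varphi\colon V\lra S$. As $\varphi$ lifts the identity of $S$, the map $\epsilon\varphi$
corresponds to the inclusion $F_{q}\lra F$. Hence $B\simeq F/F_{q}$. Since $\epsilon(J)\subseteq\m$, we have proved
the following.

\begin{corollary}\label{cor:B}
The minimal model of $F/F_{q}$ is $B=S\oplus W$. It has a strictly unital $S$-linear $C_{\infty}$-structure with
$m_{a}(W^{\otimes a})\subseteq\m B$ for all $a\geq2$. \qed
\end{corollary}

We now make the structure strict, using the curved cobar construction of~\cite{HM}. Let
$\cL=\bigoplus_{a\geq1}\cL_{a}$ be the cofree conilpotent Lie coalgebra on $sW$. Thus $\cL_{a}$ is the quotient of
$(sW)^{\otimes a}$ by the shuffles; we call $a$ the \emph{arity}. Restrict the differential of $B$ and the operations
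$m_{a}$ to arguments in $W$. Their components in $W$ define a coderivation $\delta$ of $\cL$, and their components in $S$
define a linear map $\kappa\colon\cL\lra S$. Put
\[A=\Sym(s^{-1}\cL).\]
Let $D$ be the derivation of $A$ whose quadratic, linear and constant parts on generators are the cobracket, $\delta$ and
$\kappa$, with the usual signs.

On generators, the cubic part of $D^{2}$ vanishes by the co-Jacobi identity, and the quadratic part vanishes because
$\delta$ is a coderivation. The linear part is a coderivation, so it is determined by its projection to $\cL_{1}$. That
projection is the $W$-component of the Stasheff identities. The constant part is their $S$-component. Thus $D^{2}=0$.

\begin{proposition}\label{prop:A}
The inclusion $B=S\oplus s^{-1}\cL_{1}\lra A$ is a homotopy equivalence of $S$-modules. The differential on $A/\m A$ is
given by the cobracket alone.
\end{proposition}

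\begin{proof}
Filter $A$ by total arity. The operations $m_{a}$ with $a\geq2$, and the map $\kappa$, lower arity. So the associated
graded differential consists of the cobracket and the differential of $W$. The commutative operad is
Koszul~\cite[Section 13.1]{LV}. This means that in each total arity $a\geq2$, the complex $\Sym(s^{-1}\cL)$ with the
cobracket differential is split exact. It is a finite complex of functors of $W$, so it stays acyclic when the
differential of $W$ is added. Hence $A/B$ is acyclic, which proves the first statement. The second follows from
Corollary~\ref{cor:B}, by which $\delta$ and $\kappa$ vanish modulo $\m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdga}]
Take the algebra $A$ above. It is homotopy equivalent to $B\simeq F/F_{q}$. Lemma~\ref{lem:small} bounds its rank and shows
that its cohomology is finite dimensional. The cohomology is nonzero because $B$ is a nonzero minimal complex.
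\end{proof}

\section{Free torus actions on wedges of spheres}

We can now bring spaces back in and prove the remaining statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
Suppose that $E$ is connected, and put $r=mn$. By Lemma~\ref{lem:small}, the generators of $V$ have degree at least $2q$.
So those of $W$ have degree at least $2q-1$, and those of $s^{-1}\cL_{a}$ have degree at least $a(2q-2)+1$. Therefore $A$
is a free commutative $\Q$-algebra of finite type, on $t_{1},\ldots,t_{r}$ and on generators of degree at least $2q-1$.

The differential $D$ is decomposable. Indeed, $\delta$ has coefficients in $\m$, and $\kappa$ takes values in
$\m^{q}$. So $A$ is a simply connected minimal Sullivan algebra. Its cohomology is finite dimensional, so it is the
minimal model of a simply connected finite complex $Y$~\cite[Sections 9 and 17]{FHT}.

The group $H^{2}(Y;\Z)$ is free of rank $r$. A basis determines a map $Y\lra BT^{r}$ which is surjective on $\pi_{2}$. Let
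$X\lra Y$ be the corresponding principal $T^{r}$-bundle. Then $X$ is a simply connected finite free $T^{r}$-$CW$-complex.
The chosen basis spans the same rational vector space as $t_{1},\ldots,t_{r}$, so $A/\m A$ is a Sullivan model for $X$.

By Proposition~\ref{prop:A}, $A/\m A$ is the algebra of Chevalley--Eilenberg cochains on a free graded Lie algebra. This is
the minimal model of a wedge of spheres with reduced cohomology $W/\m W$. Finally,
\[\dim H^{*}(X;\Q)=\rk B=\rk F/F_{q},\]
and Lemma~\ref{lem:small} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The Koszul complex on $t_{1},\ldots,t_{r}$ is a connected unital complex, so $u(r)\leq2^{r}$. By
Theorem~\ref{thm:realise}, $w(r)$ is finite. Applying Lemma~\ref{lem:HB} to a component gives $u(r)\leq f(r)$, and clearly
$f(r)\leq w(r)$. Define
\[c=\inf_{m\geq1}u(m)^{1/m}.\]
Then $1\leq c\leq2$ and $c^{r}\leq u(r)$ for all $r$.

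Fix $m$, and for each $r$ put $n=\lceil r/m\rceil$. A free action of $T^{mn}$ restricts to a free action of $T^{r}$. Taking
$q=4$ in Theorem~\ref{thm:realise} therefore gives
\[w(r)\leq\binom{n+3}{3}u(m)^{n+3}.\]
Hence $\limsup w(r)^{1/r}\leq u(m)^{1/m}$. This holds for every $m$, so $\limsup w(r)^{1/r}\leq c$. As $w(r)\geq c^{r}$, the
limit exists and equals $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Clearly (a) implies (b), and (b) implies (c). If (c) holds then $c=2$ by Theorem~\ref{thm:growth}, so $u(r)\geq2^{r}$ for all $r$,
which is (d). Finally, (d) implies (a) because $u(r)\leq f(r)$.
\end{proof}

Theorem~\ref{thm:cdga} also has a consequence for complexes with no multiplication at all.

\begin{corollary}
Suppose that some finite complex over $S_{m}$ has nonzero finite dimensional cohomology and rank less than $2^{m/2}$. Then for
all large $n$ there is a commutative differential graded $S_{mn}$-algebra, homotopy equivalent to a finite complex, which has
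nonzero finite dimensional cohomology and rank less than $2^{mn}$.
\end{corollary}

\begin{proof}
Take the complex $N$ to be minimal. Under composition, $\Hom_{S_{m}}(N,N)$ is a unital complex of rank $(\rk N)^{2}<2^{m}$. Apply
Theorem~\ref{thm:cdga} with $q=4$.
\end{proof}

The complex $\Hom_{S_{m}}(N,N)$ is not connected, so we do not claim that the algebras in this corollary come from spaces.

\section{Examples}

We first look at the circle, for which both constructions give familiar objects.

\begin{example}
Let $G=X=S^{1}$, and let $K$ consist of $n$ disjoint vertices. The space in Theorem~\ref{thm:susp} is $X_{n}=(S^{3},S^{1})^{K}$.
Its orbit space is the wedge $(S^{2},\ast)^{K}$, which is the space $DJ_{K}(S^{2})$ of~\cite{GT1}.

The unital complex of the circle is the Koszul complex on one variable. In this case $F_{q}\simeq\m^{q}$, and $B$ is the minimal
free resolution of $S_{n}/\m^{q}$. This ring is the rational cohomology of the $(2q-2)$-skeleton of $BT^{n}$.
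\end{example}

The next example places Corollary~\ref{cor:equiv}(d) next to Walker's theorem.

\begin{example}
Let $\mathfrak{a}\subseteq\m$ be a homogeneous ideal of finite codimension in $S_{r}$, and let $E$ be the minimal free resolution of
$S_{r}/\mathfrak{a}$, with its total grading. Lifting the product of $S_{r}/\mathfrak{a}$ makes $E$ a connected unital complex, as
observed by Buchsbaum and Eisenbud~\cite{BE}. Walker~\cite{W} proved that $\rk E\geq2^{r}$. So the toral rank conjecture is exactly
the assertion that this bound still holds for connected unital complexes which are not resolutions.
\end{example}

The last example shows that the unit condition is what separates Corollary~\ref{cor:equiv}(d) from the false statement about all
complexes.

\begin{example}
Let $r=2k$. Following Iyengar and Walker~\cite{IW}, consider
\[N=S_{r}\otimes\Lambda(e_{1},\ldots,e_{2k})\otimes\Lambda(y),\qquad
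D=\sum_{i=1}^{2k}t_{i}\partial_{i}+y\sum_{j=1}^{k}\partial_{2j-1}\partial_{2j},\]
where $|e_{i}|=1$, $|y|=3$ and $\partial_{i}=\partial/\partial e_{i}$. The cohomology of $N$ is spanned by $1$ and $y$. By the hard
Lefschetz theorem for the exterior algebra, $\rk N=2\binom{2k+1}{k}$. For $r=8$ this is $252<2^{8}$.

No shift of the minimal model of $N$ is unital. If one were, then $t_{1}$, which annihilates $H^{*}(N)$, would annihilate the class of
the unit. Multiplication by $t_{1}$ would then be null-homotopic on $N$, and it would remain so after setting $t_{2}=\cdots=t_{r}=0$.

After this substitution, put $z=e_{3}e_{5}\cdots e_{2k-1}$. The element $e_{2}z$ is a cycle. The only monomial whose boundary involves
$t_{1}e_{2}z$ is $e_{1}e_{2}z$. This is also the only monomial whose boundary involves $yz$, and both coefficients are nonzero. Hence
$t_{1}e_{2}z$ is not a boundary, which is a contradiction.
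\end{example}

\end{document}
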